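\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Poly}{{\sf Poly}}
\newcommand{\hPoly}{\overline{\sf Poly}}
\newcommand{\Forms}{\overline\Gamma}
\newcommand{\sD}{\mathscr D}
\newcommand{\cF}{\mathcal F}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ud}{\,\mathrm d}

\title[Metric currents and pointwise convergence]{Metric currents and pointwise convergence of polylipschitz forms}
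\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metric currents, polylipschitz forms, Lipschitz-free spaces, approximation property}
\subjclass[2020]{49Q15, 46B28, 30L99}

\begin{document}

\begin{abstract}
We show that the metric currents on a locally compact, or a complete and separable, metric space $X$ form the dual of polylipschitz forms under bounded pointwise convergence in an ambient space such as $\ell_\infty(X)$. The ambient space can be omitted, for all $X$, for normal currents in every degree, for currents of finite mass exactly in degrees $0$ and $1$, and for general currents exactly in degree $0$. The obstruction is a current of finite mass in a subspace of $\ell_p$, $p>2$, which is not a weak limit of normal currents in that subspace.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AK}, Ambrosio and Kirchheim defined currents in a complete metric space as multilinear functionals on tuples of Lipschitz functions, and Lang \cite{Lang} developed the theory without the finite mass axiom in locally compact spaces. Pankka and Soultanis \cite[Theorem 1.1]{PS} proved that, for locally compact $X$, the space $\sD_k(X)$ of metric $k$-currents is the sequentially continuous dual of a space $\Forms^k_c(X)$ of \emph{polylipschitz forms}. Convergence in their sense requires series expansions which are dominated term by term and whose terms tend to zero; see \eqref{eq:dominated}.

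In this article we replace this requirement by bounded pointwise convergence, and we allow spaces which are not locally compact. For a general space, the convergence has to be tested also at points outside $X$. We determine the degrees in which this can be avoided for general currents, for currents of finite mass, and for normal currents.

Other dualities for metric currents are due to Williams \cite{Wil}, Schioppa \cite{Sch}, and Tak\'a\v c \cite{Tak}. Closest to our results is a recent theorem of Bouafia and De Pauw \cite[Theorem (B)]{BDP}, by which the metric currents in $\R^d$ are the local elements of an injective tensor product of Lipschitz-free spaces. Proposition \ref{prop:chains} below is a version of this for general spaces, and Theorem \ref{thm:example} shows that their statement itself does not extend to compact metric spaces.

\subsection*{Pointwise convergence of polylipschitz forms}
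Throughout, we are in one of the following two settings.
\begin{itemize}
\item[(I)] $X$ is locally compact, and a \emph{small} set is a compact set.
\item[(II)] $X$ is complete and separable, and a \emph{small} set is a closed bounded set.
\end{itemize}
The subscript $c$ indicates small support. Setting (I) is that of \cite{Lang,PS}. In setting (II), the space $\sD_k(X)$ contains the currents of \cite{AK}.

Let $\Poly^k(X)$ be the completed projective tensor product of $k+1$ copies of the space $\LIP_\infty(X)$ of bounded Lipschitz functions, and let $L_k$ be its norm. A tensor $\pi=\sum_j\pi_0^j\otimes\cdots\otimes\pi_k^j\in\Poly^k(X)$ has \emph{values}
\[
\pi(x_0,\ldots,x_k)=\sum_j\pi_0^j(x_0)\cdots\pi_k^j(x_k).
\]
It also determines a form $[\pi]$, which plays the role of $\sum_j\pi_0^j\,d\pi_1^j\wedge\cdots\wedge d\pi_k^j$. These forms, and their exterior derivative $\bar d$, are recalled in Section \ref{sec:forms}. We write $\bar\iota(\pi_0,\ldots,\pi_k)=[\pi_0\otimes\cdots\otimes\pi_k]$.

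Let $Y$ be a metric space containing $X$ isometrically. We say that a sequence $(\omega_n)$ in $\Forms_c^k(X)$ converges to $\omega$ \emph{pointwise in $Y$} if the forms $\omega_n-\omega$ are supported in one small set and there are $\pi^n\in\Poly^k(Y)$ satisfying
\begin{equation}\label{eq:pointwise}
[\pi^n|_X]=\omega_n-\omega,\qquad \sup_nL_k(\pi^n)<\infty,\qquad \pi^n(y)\to0\ \text{ for all }y\in Y^{k+1}.
\end{equation}
We do not require limits to be unique. A linear functional on $\Forms_c^k(X)$ is \emph{$Y$-continuous} if it is continuous along these sequences.

We call $Y$ \emph{admissible} if each small subset of $X$ lies in a set $Z\subset Y$ whose Lipschitz-free space $\cF(Z)$ has the approximation property. By Godefroy and Kalton \cite[Theorem 5.3]{GK}, the free space of a Banach space with the bounded approximation property has the same property. Hence $Y=\ell_\infty(X)$, with the Kuratowski embedding, is admissible for \emph{every} $X$. The choice $Y=X$ is admissible if $X$ is a separable Banach space with the bounded approximation property. It is also admissible if the small subsets of $X$ are doubling, since free spaces of doubling spaces have the bounded approximation property \cite{LP}.

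\begin{theorem}\label{thm:dual}
Let $X$ be locally compact, or complete and separable, and let $Y\supset X$ be admissible, for example $Y=\ell_\infty(X)$. For each $k\ge0$ and $T\in\sD_k(X)$ there is a unique $Y$-continuous functional $\widehat T$ on $\Forms^k_c(X)$ with $\widehat T\circ\bar\iota=T$, and it does not depend on $Y$. The map $T\mapsto\widehat T$ is a linear bijection from $\sD_k(X)$ onto the space of $Y$-continuous functionals.

Moreover, $\widehat{\partial T}=\widehat T\circ\bar d$ for $k\ge1$, and $T_i\to T$ weakly if and only if $\widehat T_i(\omega)\to\widehat T(\omega)$ for all $\omega\in\Forms^k_c(X)$.
\end{theorem}

In setting (I), convergence in the sense of \cite{PS} implies pointwise convergence in every $Y$, and the converse fails already for $X=[0,1]$; see Lemma \ref{lem:compare} and Section \ref{sec:final}. Thus the functionals $\widehat T$ of \cite[Theorem 1.1]{PS} are continuous along a strictly larger class of sequences.

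\subsection*{The intrinsic problem}
The strongest statement of this kind would be Theorem \ref{thm:dual} with $Y=X$ and no hypothesis on $X$. It amounts to an approximation of currents by Riemann sums. A \emph{finite chain in $Y$} is a finite linear combination of the evaluations $\pi\mapsto\pi(y_0,\ldots,y_k)$ on $\Poly^k(Y)$. For $\varphi\in\LIP_c(X)$, we denote by $T_\varphi\in\Poly^k(X)^*$ the functional
\[
T_\varphi(\pi_0\otimes\cdots\otimes\pi_k)=T(\varphi\pi_0,\pi_1,\ldots,\pi_k).
\]

\begin{theorem}\label{thm:intrinsic}
Let $X$ be as in Theorem \ref{thm:dual} and $T\in\sD_k(X)$. Then $\widehat T$ is $X$-continuous if and only if each $T_\varphi$ is a norm limit of finite chains in $X$. These conditions hold in each of the following cases:
\begin{itemize}
\item[(a)] $k=0$;
\item[(b)] $k=1$ and $T$ has locally finite mass;
\item[(c)] $k$ is arbitrary and $T$ is locally normal.
\end{itemize}
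\end{theorem}

Our main construction shows that the restrictions on the degree in (a) and (b) are both optimal. In particular, the intrinsic statement is false in every degree $k\ge1$.

\begin{theorem}\label{thm:example}
Let $k\ge2$ and $2<p<\infty$. There exist a closed subspace $E\subset\ell_p$, a compact convex set $K\subset E$, a $k$-current $T$ of finite mass on $K$, and $\pi\in\Poly^{k-1}(K)$ for which all values of $\pi$ are zero and
\[
\widehat{\partial T}([\pi])=\widehat T([1\otimes\pi])=1.
\]
In particular, neither $\widehat T$ nor $\widehat{\partial T}$ is $K$-continuous.
\end{theorem}

\begin{remark}
It is stated in \cite[Section 4.1]{PS} that an element of $\Poly^k(X)$ is determined by its values. By Theorem \ref{thm:example} this is not true in general, and currents detect the difference. The duality of \cite{PS} holds with $\Poly^k(X)$ understood as a tensor product, which is how it is defined there.
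\end{remark}

\subsection*{Approximation by normal currents}
In a Banach space, $1$-currents of finite mass are limits in mass of normal currents \cite{AB,BCTVW}. Alberti, Bellettini, Marchese, and Tak\'a\v c \cite{ABMT} showed that this fails for $k$-currents in $\R^d$ when $2\le k<d$. Their currents, like all currents of finite mass in $\R^d$, are still weak limits of normal currents, by mollification. In infinite dimensions even this fails.

\begin{corollary}\label{cor:normal}
For each $k\ge2$ and $2<p<\infty$ there are a closed subspace $E\subset\ell_p$ and a compactly supported Ambrosio--Kirchheim $k$-current in $E$ which is not the weak limit of any sequence of normal currents in $E$.
\end{corollary}

No bound on the masses or the supports of the approximating currents is assumed here.

\section{Spaces of Lipschitz functions}

We norm $\LIP_\infty(X)$ by $L(f)=\max\{\|f\|_\infty,\Lip(f)\}$, so that $L(fg)\le2L(f)L(g)$. By McShane's theorem and truncation, a bounded Lipschitz function extends to any larger metric space with the same supremum norm and Lipschitz constant. We also need extensions which respect pointwise convergence.

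\begin{lemma}\label{lem:extension}
Let $Z\subset Y$ be nonempty, and suppose that $f_n\in\LIP_\infty(Z)$ satisfy $L(f_n)\le M$ and $f_n\to0$ pointwise. Then there are extensions $\tilde f_n\in\LIP_\infty(Y)$ with $L(\tilde f_n)\le2M$ and $\tilde f_n\to0$ pointwise.
\end{lemma}

\begin{proof}
Set $\tilde f_n=\max\{f_n^-,\min\{0,f_n^+\}\}$, where
\[
f_n^+(y)=\inf_{z\in Z}\big(f_n(z)+2Md(y,z)\big),\qquad f_n^-(y)=\sup_{z\in Z}\big(f_n(z)-2Md(y,z)\big).
\]
This is a $2M$-Lipschitz extension of $f_n$, and $|\tilde f_n|\le M$. For $z,z_0\in Z$ we have
\[
|f_n(z)|-2Md(y,z)\le|f_n(z_0)|+M\big(d(y,z_0)-d(y,Z)\big).
\]
Hence the right-hand side bounds $|\tilde f_n(y)|$. Let $n\to\infty$ and then take the infimum over $z_0$.
\end{proof}

In both settings, small sets are bounded, complete, and separable, and every small set $K$ has a \emph{cut-off}, that is, a function $\psi\in\LIP_c(X)$ which equals $1$ on the $r$-neighborhood of $K$ for some $r>0$.

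Given a nonempty small set $K$ and $r>0$, fix a dense sequence $(x_i)$ in $K$ and put
\begin{equation}\label{eq:partition}
\chi_n=\min\Big\{1,\max_{1\le i\le n}\big(2-d(\cdot,x_i)/r\big)^+\Big\},\qquad\theta_n=\chi_n-\chi_{n-1},
\end{equation}
where $\chi_0=0$. The functions $\chi_n$ are $(1/r)$-Lipschitz and increase to $1$ on $K$, and $\theta_n\ge0$ is supported in the closed ball $\bar B_{2r}(x_n)$.

The next lemma is a form of the fact that a nonzero element of a Lipschitz-free space has nonempty support; cf.\ Aliaga and Perneck\'a \cite{AP}.

\begin{lemma}\label{lem:support}
Let $K$ be small, and let $\Lambda$ be a linear functional on the Lipschitz functions supported in $K$ which is continuous along $L$-bounded, pointwise convergent sequences. Suppose that each $x\in K$ has a neighborhood $U$ such that $\Lambda(f)=0$ whenever $\spt f\subset U\cap K$. Then $\Lambda=0$.
\end{lemma}

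\begin{proof}
Suppose $\Lambda(f)\ne0$. Since $\Lambda(f)=\sum_n\Lambda(f\theta_n)$, we have $\Lambda(f\theta_n)\ne0$ for some $n$. Iterating with $r=1,\frac12,\frac13,\ldots$, we find functions $f_m$ with $\Lambda(f_m)\ne0$ whose supports are nested and have diameters tending to zero. By completeness the supports shrink to a point of $K$, at which the assumption fails.
\end{proof}

\section{Metric currents}

Let $\sD^k(X)=\LIP_c(X)\times\LIP_\infty(X)^k$. A sequence converges in $\sD^k(X)$ if each entry converges pointwise with bounded Lipschitz constants and the first entries are supported in one small set. A \emph{metric $k$-current} is a sequentially continuous multilinear map $T\colon\sD^k(X)\to\R$ which is \emph{local}: $T(\pi_0,\ldots,\pi_k)=0$ if some $\pi_l$, $l\ge1$, is constant on $\spt\pi_0$. Weak convergence of currents means convergence on each tuple.

It suffices to check locality when $\pi_l$ is constant on an $r$-neighborhood of $\spt\pi_0$. Indeed, if $\pi_l=c$ on $\spt\pi_0$, we may approximate $\pi_l$ by $c+\sign(\pi_l-c)(|\pi_l-c|-\varepsilon)^+$. It follows that the \emph{boundary}
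\[
\partial T(\pi_0,\ldots,\pi_{k-1})=T(\psi,\pi_0,\ldots,\pi_{k-1}),\qquad\psi\text{ a cut-off for }\spt\pi_0,
\]
is a current, and that $\partial\partial T=0$.

By continuity and scaling, each small set $K$ has a constant $C_K$ for which
\begin{equation}\label{eq:bound}
|T(\pi_0,\ldots,\pi_k)|\le C_KL(\pi_0)\cdots L(\pi_k)\qquad\text{whenever }\spt\pi_0\subset K.
\end{equation}
Thus $T_\varphi$ is indeed a bounded functional on $\Poly^k(X)$. We use the same symbol for the corresponding multilinear form, which is again a current. By locality, it depends only on the restrictions of its arguments to $\spt\varphi$.

A current has \emph{locally finite mass} if there is a Borel measure $\mu$, finite on small sets, with
\begin{equation}\label{eq:mass}
|T(\pi_0,\ldots,\pi_k)|\le\Lip(\pi_1)\cdots\Lip(\pi_k)\int_X|\pi_0|\ud\mu,
\end{equation}
and \emph{finite mass} if $\mu$ can be taken finite. It is \emph{locally normal} if $T$ and, when $k\ge1$, also $\partial T$ have locally finite mass. For such $T$ and $g\in\LIP_c(X)$, the product rule (see \cite[Theorem 3.5]{AK} and \cite[Section 2]{Lang}) gives
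\begin{equation}\label{eq:product}
\partial(T_g)(\pi_0,\ldots,\pi_{k-1})=\partial T(g\pi_0,\pi_1,\ldots,\pi_{k-1})-T(\pi_0,g,\pi_1,\ldots,\pi_{k-1}).
\end{equation}
In particular, $\partial(T_g)$ is locally normal.

\section{Polylipschitz forms}\label{sec:forms}

Every $\pi\in\Poly^k(X)$ has an \emph{expansion} $\pi=\sum_j\pi^j_0\otimes\cdots\otimes\pi^j_k$ for which the sum $\sum_jL(\pi_0^j)\cdots L(\pi_k^j)$ is finite, and $L_k(\pi)$ is the infimum of these sums \cite[Proposition 2.8]{Ryan}. Tensors are restricted to subsets, and extended to larger spaces, factor by factor.

Following \cite{PS}, let $\hPoly^k(U)$ be the projective tensor product of $\LIP_\infty(U)$ and $k$ copies of $\LIP_\infty(U)/\R$, and let $Q\colon\Poly^k(U)\to\hPoly^k(U)$ be the quotient map. The spaces $\hPoly^k(U)$, for open $U\subset X$, form a presheaf. The form $[\pi]$ is the section which assigns to each point $x$ the germ $[\pi]_x$ of $Q\pi$. Thus
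\[
[\pi]_x=0\quad\text{if and only if}\quad Q(\pi|_U)=0\text{ for some open }U\ni x.
\]
The support of $[\pi]$ is the closed set $\{x:[\pi]_x\ne0\}$, and we set
\[
\Forms^k_c(X)=\{[\pi]:\pi\in\Poly^k(X),\ \spt[\pi]\text{ is small}\}.
\]

We write $\varphi\pi$ for the tensor obtained by multiplying the first factor of $\pi$ by $\varphi\in\LIP_\infty(X)$. The germ $[\varphi\pi]_x$ depends only on $[\pi]_x$ and on the germ of $\varphi$ at $x$. In particular, $[\varphi\pi]=[\pi]$ if $\varphi$ is a cut-off for $\spt[\pi]$.

The exterior derivative is $\bar d[\pi]=[1\otimes\pi]$. It is well-defined because $Q(\pi|_U)$ determines $Q(1\otimes\pi|_U)$. It agrees with the Alexander--Spanier differential of \cite[Section 6.2]{PS}, whose remaining terms lie in the kernel of $Q$.

In setting (I), convergence $\omega_n\to0$ in the sense of \cite[Sections 4.3 and 5.4]{PS} entails the following. The supports lie in one compact set, and there are an open cover $\mathcal U$ of $X$ and tensors $\pi_U^n\in\Poly^k(U)$ with $[\pi^n_U]=\omega_n$ on $U\in\mathcal U$. For each compact $V\subset U$, these tensors have expansions satisfying
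\begin{equation}\label{eq:dominated}
\sum_j\sup_n\prod_{l=0}^kL(\pi_l^{j,n})<\infty\qquad\text{and}\qquad\lim_{n\to\infty}\sum_j\prod_{l=0}^k\|\pi_l^{j,n}|_V\|_\infty=0.
\end{equation}

\begin{lemma}\label{lem:compare}
In setting {\rm(I)}, the space $\Forms^k_c(X)$ consists of all compactly supported continuous sections associated to the presheaf $\{\hPoly^k(U)\}$, and hence is the space defined in \cite{PS}. Convergence in the sense of \cite{PS} implies pointwise convergence in every $Y\supset X$.
\end{lemma}

\begin{proof}
Let $\omega$ be a continuous section with compact support. Cover the support by finitely many open sets $U_i$ on which $\omega=[\pi_i]$; after extension, $\pi_i\in\Poly^k(X)$. Choose $\varphi_i\in\LIP_c(X)$ with $\spt\varphi_i\subset U_i$ and $\sum_i\varphi_i=1$ near $\spt\omega$. Then $\omega=[\sum_i\varphi_i\pi_i]$.

For the second claim, choose $U_i\in\mathcal U$ and $\varphi_i$ in the same way for a compact set containing all the supports. Let $V_i\subset U_i$ be a compact neighborhood of $\spt\varphi_i$. Take expansions of $\pi^n_{U_i}$ as in \eqref{eq:dominated} with $V=V_i$, restrict the factors to $V_i$, and extend them to $Y$ without increasing supremum norms or Lipschitz constants. The resulting tensors $\sigma_i^n$ are bounded in $\Poly^k(Y)$, and their values tend to zero uniformly. After extending also $\varphi_i$ to $Y$, we see that $\pi^n=\sum_i\varphi_i\sigma^n_i$ satisfies \eqref{eq:pointwise}.
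\end{proof}

\begin{lemma}\label{lem:iota}
Let $Y\supset X$ be any metric space. The map $\bar\iota\colon\sD^k(X)\to\Forms_c^k(X)$ takes convergent sequences to sequences which converge pointwise in $Y$. A $Y$-continuous functional vanishing on the image of $\bar\iota$ is zero.
\end{lemma}

\begin{proof}
Let $(\pi_0^n,\ldots,\pi_k^n)\to(\pi_0,\ldots,\pi_k)$ in $\sD^k(X)$. Multiplying all entries by a cut-off for a small set containing the supports of the $\pi_0^n$ does not change the forms, so we may assume that $\sup_nL(\pi_l^n)<\infty$ for each $l$. The difference of the two tensor products is a sum of $k+1$ elementary tensors, each having a factor $\pi_l^n-\pi_l$. Extending this factor by Lemma \ref{lem:extension} and the others by McShane's theorem, we obtain \eqref{eq:pointwise}.

Now let $\omega=[\pi]=[\varphi\pi]$, where $\varphi$ is a cut-off for $\spt\omega$. The tails of an expansion of $\varphi\pi$ have extensions to $Y$ whose norms tend to zero. Hence $\sum_{j\le n}\bar\iota(\varphi\pi_0^j,\pi_1^j,\ldots,\pi_k^j)\to\omega$ pointwise in $Y$, and the second claim follows.
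\end{proof}

\section{Metric currents as the dual under pointwise convergence}

We first define the action of a current on forms.

\begin{proposition}\label{prop:action}
Let $T\in\sD_k(X)$. The formula
\begin{equation}\label{eq:action}
\widehat T([\pi])=T_\varphi(\pi),\qquad\varphi\text{ a cut-off for }\spt[\pi],
\end{equation}
defines a linear functional on $\Forms_c^k(X)$ satisfying $\widehat T\circ\bar\iota=T$.
\end{proposition}

\begin{proof}
We claim that $T_\varphi(\pi)=0$ whenever $\varphi\in\LIP_c(X)$ and $[\pi]$ vanishes on $K=\spt\varphi$. For $f$ supported in $K$, put
\[
\Lambda(f)=T_f(\pi)=\sum_jT(f\pi_0^j,\pi_1^j,\ldots,\pi_k^j).
\]
By \eqref{eq:bound} and dominated convergence, $\Lambda$ has the continuity required in Lemma \ref{lem:support}. Each $x\in K$ has an open neighborhood $U$ with $Q(\pi|_U)=0$. If $\spt f\subset U$, then locality and McShane's theorem show that $T_f$ factors through a bounded functional on $\hPoly^k(U)$, so $\Lambda(f)=0$. Lemma \ref{lem:support} proves the claim.

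If $[\pi]=[\pi']$ and $\varphi,\varphi'$ are cut-offs for the support, the claim gives $T_\varphi(\pi-\pi')=0$ and $T_{\varphi-\varphi'}(\pi')=0$. Hence $\widehat T$ is well-defined. The other assertions are immediate.
\end{proof}

Recall that a Banach space has the \emph{approximation property} if its identity map is, on each compact set, a uniform limit of bounded operators of finite rank. The next proof is the classical use of this property to approximate weak* continuous multilinear forms. We regard $T_\varphi$ as a functional on $\Poly^k(Y)$ by restricting tensors to $X$.

\begin{proposition}\label{prop:chains}
Let $Y\supset X$ be admissible, $T\in\sD_k(X)$, and $\varphi\in\LIP_c(X)$. Then $T_\varphi$ is a norm limit of finite chains in $Y$.
\end{proposition}

\begin{proof}
Let $K=\spt\varphi\subset Z\subset Y$, where $\cF(Z)$ has the approximation property, and fix $z_0\in Z$. The space $F=\cF(Z)\oplus_1\R$ also has this property. Its dual is the space of all Lipschitz functions on $Z$, with the norm $\max\{\Lip(f),|f(z_0)|\}$. Point evaluations span a dense subspace of $F$, and on bounded subsets of $F^*$ the weak* topology is that of pointwise convergence.

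Since $K$ is bounded and $T_\varphi$ depends only on restrictions to $K$, it defines a bounded multilinear form $S$ on $(F^*)^{k+1}$. This form is jointly weak* continuous on bounded sets. Indeed, the pointwise topology on bounded subsets of $\LIP_\infty(K)$ is metrizable because $K$ is separable, and sequential continuity follows from Lemma \ref{lem:extension} and the continuity of $T$.

By the Krein--\v Smulian theorem, $S(\cdot,f_1,\ldots,f_k)\in F$ for all $f_1,\ldots,f_k\in F^*$. The unit ball $B$ of $F^*$ is weak* compact, so $S$ is uniformly continuous on $B^{k+1}$. Hence $(f_1,\ldots,f_k)\mapsto S(\cdot,f_1,\ldots,f_k)$ maps $B^k$ onto a norm compact subset of $F$. Given $\varepsilon>0$, choose an operator $R_0$ of finite rank which is $\varepsilon$-close to the identity on this set. The form $S(R_0^*\,\cdot,\cdot,\ldots,\cdot)$ is within $\varepsilon$ of $S$ in norm and is again jointly weak* continuous on bounded sets.

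Repeating this in the other variables, we obtain a form $S(R_0^*\,\cdot,\ldots,R_k^*\,\cdot)$ within $(k+1)\varepsilon$ of $S$. It belongs to the algebraic tensor product $F\otimes\cdots\otimes F$, and is therefore a norm limit of finite chains in $Z$. Since the restriction $\LIP_\infty(Y)\to F^*$ has norm at most one, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\widehat T$ be given by \eqref{eq:action}, and let $\omega_n\to\omega$ pointwise in $Y$. With $\pi^n$ as in \eqref{eq:pointwise} and a common cut-off $\varphi$, we have $\widehat T(\omega_n-\omega)=T_\varphi(\pi^n)$. Every finite chain $P$ in $Y$ satisfies $P(\pi^n)\to0$, so
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}|\widehat T(\omega_n-\omega)|\le\|T_\varphi-P\|\sup_nL_k(\pi^n).
\end{equation}
By Proposition \ref{prop:chains}, $\widehat T$ is $Y$-continuous. Uniqueness follows from Lemma \ref{lem:iota}, and $T\mapsto\widehat T$ is clearly linear and injective.

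Let $\Lambda$ be $Y$-continuous. Then $T=\Lambda\circ\bar\iota$ is multilinear and, by Lemma \ref{lem:iota}, sequentially continuous. If some $\pi_l$, $l\ge1$, is constant near $\spt\pi_0$, then every germ of $\bar\iota(\pi_0,\ldots,\pi_k)$ is zero. Thus $T$ is a current, and $\Lambda=\widehat T$ by uniqueness.

The map $\bar d$ preserves pointwise convergence in $Y$, and $\bar d\,\bar\iota(\pi_0,\ldots,\pi_{k-1})=\bar\iota(\psi,\pi_0,\ldots,\pi_{k-1})$ for a cut-off $\psi$ for $\spt\pi_0$. Hence $\widehat T\circ\bar d=\widehat{\partial T}$, again by uniqueness.

Finally, let $T_i\to T$ weakly. For each $\varphi$, the functionals $(T_i)_\varphi$ converge to $T_\varphi$ on elementary tensors. They are bounded in norm by the uniform boundedness principle, applied in one variable at a time. So they converge on all of $\Poly^k(X)$, and $\widehat T_i(\omega)\to\widehat T(\omega)$ for every $\omega$. The converse is trivial.
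\end{proof}

\section{Currents which need no ambient space}

\begin{proof}[Proof of Theorem \ref{thm:intrinsic}]
If each $T_\varphi$ is a norm limit of finite chains in $X$, then $\widehat T$ is $X$-continuous by \eqref{eq:limsup}.

Conversely, suppose that some $T_\varphi$ has distance larger than $c>0$ from the finite chains. Let $\psi$ be a cut-off for $\spt\varphi$, and fix a dense sequence in $(\spt\psi)^{k+1}$. By the Hahn--Banach theorem, the distance from $T_\varphi$ to the span of the first $n$ evaluations equals the norm of $T_\varphi$ on their common kernel. Hence there is $\pi^n\in\Poly^k(X)$ which vanishes at the first $n$ points and satisfies $L_k(\pi^n)\le1$ and $T_\varphi(\pi^n)\ge c$. By equicontinuity, the values of $\pi^n$ tend to zero on $(\spt\psi)^{k+1}$. Multiply the first factor of $\pi^n$ by $\varphi$ and the other factors by $\psi$, and call the result $\sigma^n$. Then $[\sigma^n]\to0$ pointwise in $X$, while $\widehat T([\sigma^n])=T_\varphi(\pi^n)\ge c$. This proves the equivalence.

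Call a current \emph{approximable} if it satisfies these conditions. For $k=0$, the $X$-continuity of $\widehat T$ follows directly from \eqref{eq:action} and the continuity of $T$. This is (a).

Let $k\ge1$ and let $T$ satisfy \eqref{eq:mass}. We claim that $T$ is approximable if $\partial(T_g)$ is approximable for every $g\in\LIP_c(X)$. Given $\varphi\neq0$ and $r>0$, apply \eqref{eq:partition} to $K=\spt\varphi$. If $L(\pi_l)\le1$ for all $l$, then
\begin{multline*}
\Big|T_\varphi(\pi_0,\ldots,\pi_k)-\sum_{i=1}^n\pi_0(x_i)\,T(\varphi\theta_i,\pi_1,\ldots,\pi_k)\Big|\\
\le\int_X|\varphi|\,(2r+1-\chi_n)\ud\mu.
\end{multline*}
The right-hand side is as small as we wish when first $r$ is small and then $n$ is large. For $g=\varphi\theta_i$ and a cut-off $\psi$ for $K$, we have
\[
T(g,\pi_1,\ldots,\pi_k)=\big(\partial(T_g)\big)_\psi(\pi_1,\ldots,\pi_k).
\]
By assumption this $k$-linear form is a norm limit of finite chains. Hence so is $T_\varphi$, which proves the claim.

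Now (b) follows from (a), and (c) follows from \eqref{eq:product} by induction on $k$.
\end{proof}

\section{A current which detects a tensor with zero values}

In this section we fix $k\ge2$, $2<p<\infty$, and $q=p/(p-1)\in(1,2)$. Constants $C$ depend only on $k$ and $p$.

The space $E$ and the tensor $\pi$ come from a variant of Davie's telescoping construction \cite{Dav} of spaces without the approximation property, which builds on Enflo \cite{Enf}. The current is a Poisson bracket integrated over a Hilbert cube in $E$. Derivatives of Lipschitz functions were averaged over such cubes in \cite{GK}, and compact convex sets whose free spaces fail the approximation property were found by Godefroy and Ozawa \cite{GO}. The difficulty here is the continuity axiom, since the bracket is not a norm limit of brackets of finite rank. We show that the discrepancy is almost a null Lagrangian.

\subsection{A Jacobian estimate}
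In the next lemma and its application, $|\cdot|$ is the maximum norm of $\R^k$. The estimate is in the spirit of Iwaniec and Sbordone \cite{IS}, and the proof uses the Lipschitz truncation of Acerbi and Fusco \cite{AF}.

\begin{lemma}\label{lem:jacobian}
Let $G\colon\R^k\to\R^k$ be Lipschitz and $u_1,u_2\in L^\infty(\R^k;\R^k)$, all with compact support, and let $\eta>0$. Suppose that, almost everywhere, $|\partial_iG-u_i|\le\eta$ for $i=1,2$ and $|\partial_iG|\le1$ for $i\ge3$. Then
\[
\Big|\int_{\R^k}\det(u_1,u_2,\partial_3G,\ldots,\partial_kG)\Big|\le C\eta^{2-q}\int_{\R^k}\big(|u_1|^q+|u_2|^q\big).
\]
\end{lemma}

\begin{proof}
By composing with $x\mapsto(x_1/\eta,x_2/\eta,x_3,\ldots,x_k)$ and dividing $u_1$ and $u_2$ by $\eta$, we reduce to $\eta=1$. Let $J$ be the integrand on the left, let $f=|u_1|+|u_2|$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. The set $B=\{\mathcal Mf>1\}$ is open and bounded, and its measure satisfies $|B|\le C\int f^q$.

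We have $|DG|\le C(1+f)$. The pointwise inequality
\[
|G(x)-G(y)|\le C|x-y|\big(\mathcal M|DG|(x)+\mathcal M|DG|(y)\big),
\]
see \cite{Haj}, shows that $G$ is $C$-Lipschitz on $\R^k\setminus B$. Let $\tilde G$ be a $C$-Lipschitz extension of this restriction to $\R^k$. Both $G$ and $\tilde G$ have compact support, so their Jacobians have integral zero. Since the Jacobians agree almost everywhere outside $B$,
\[
\Big|\int_B\det DG\Big|=\Big|\int_B\det D\tilde G\Big|\le C|B|.
\]
By multilinearity, $|J-\det DG|\le C(1+f)\le C(1+f^q)$. Therefore $|\int_BJ|\le C\int f^q$. Almost everywhere outside $B$ we have $f\le1$, and so $|J|\le Cf^2\le Cf^q$. The claim follows.
\end{proof}

\subsection{The space $E$}
For $n\ge0$, let $H_n=\R^{2^n}$, and let $H$ be the algebraic orthogonal sum of these Euclidean spaces. Let $A$ be the disjoint union of index sets $A_n$ having $3\cdot2^n$ elements.

\begin{lemma}\label{lem:frames}
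There are unit vectors $v_a\in H_n$ and $w_a\in H_{n+1}$, for $a\in A_n$ and $n\ge0$, with the following properties.
\begin{itemize}
\item[(1)] The vectors $(v_a+\sqrt2\,w_a)/\sqrt3$, $a\in A_n$, form an orthonormal basis of $H_n\oplus H_{n+1}$.
\item[(2)] With $\rho=2^{-(1-2/p)/3}<1$, the matrices
\begin{gather*}
\big(\langle v_a,v_b\rangle-\delta_{ab}\big)_{a,b\in A_n},\qquad\big(\langle w_a,w_b\rangle-\delta_{ab}\big)_{a,b\in A_n},\\
\big(\langle w_a,v_b\rangle\big)_{a\in A_n,\,b\in A_{n+1}}
\end{gather*}
have norm at most $C\rho^n$ as bilinear forms on $\ell_q\times\ell_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the vectors $w_b\in H_n$, $b\in A_{n-1}$, have been chosen; for $n=0$ there are none. Let $(v_a)_{a\in A_n}$ consist of three independent, uniformly random orthonormal bases of $H_n$. For a uniformly random unit vector $v\in H_n$ and a fixed unit vector $u$, the probability that $|\langle v,u\rangle|>\delta$ is at most $2\exp(-2^n\delta^2/2)$; see \cite[Lemma 2.2]{Ball}. Take $\delta=4\cdot2^{-n/3}$. There are at most $14\cdot4^n$ pairs $(v_a,v_b)$, $a\ne b$, and $(v_a,w_b)$ in $H_n$, and $28\cdot4^n\exp(-8\cdot2^{n/3})<1$. So we may fix the bases in such a way that all these pairs have inner products of size at most $\delta$.

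The matrix $P=\frac13(\langle v_a,v_b\rangle)_{a,b\in A_n}$ is an orthogonal projection of rank $2^n$ with diagonal entries $\frac13$. Thus $\frac32(I-P)$ is positive semidefinite of rank $2^{n+1}$, and it is the Gram matrix of unit vectors $w_a\in H_{n+1}$. This gives (1), and $\langle w_a,w_b\rangle=-\frac12\langle v_a,v_b\rangle$ for $a\ne b$.

The matrices in (2) have norm at most $4\cdot2^{-n/3}$ from $\ell_1$ to $\ell_\infty$, and at most $3$ from $\ell_2$ to $\ell_2$. The Riesz--Thorin theorem gives the bound $C\rho^n$ from $\ell_q$ to $\ell_p$.
\end{proof}

By (1), the following identities hold for operators between the spaces $H_n$ and $H_{n+1}$:
\begin{equation}\label{eq:parseval}
\sum_{a\in A_n}v_a\otimes v_a=3I,\qquad\sum_{a\in A_n}w_a\otimes w_a=\tfrac32I,\qquad\sum_{a\in A_n}v_a\otimes w_a=0.
\end{equation}

Let $V=H\times H\times\R^{k-2}$. We write its points as $z=(x,y,s)$, with components $x_n,y_n\in H_n$ and $s_3,\ldots,s_k\in\R$, and we denote by $e_3,\ldots,e_k$ the basis of the last factor. For $a\in A_n$, put $t_a=n+1$ and
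\[
\alpha_a(z)=t_a\langle x,v_a+w_a\rangle,\qquad\beta_a(z)=t_a\langle y,v_a-w_a\rangle.
\]
By \eqref{eq:parseval},
\begin{equation}\label{eq:components}
x_n=\frac1{3(n+1)}\sum_{a\in A_n}\alpha_a(z)v_a,\qquad y_n=\frac1{3(n+1)}\sum_{a\in A_n}\beta_a(z)v_a.
\end{equation}
Thus the coordinates $\alpha_a$, $\beta_a$, $s_i$ embed $V$ linearly into $\ell_p$. We let $E$ be the closure of $V$ in $\ell_p$. The components $x_n$, $y_n$, $s_i$ extend continuously to $E$.

For $a\in A_n$, let $\lambda_a=(3\cdot2^n(n+1)^2)^{-1}$, so that $\sum_{a\in A}\lambda_a<\infty$. By \eqref{eq:parseval}, for $z,z'\in V$,
\[
\sum_{a\in A_n}\lambda_a\alpha_a(z)\beta_a(z')=2^{-n}\langle x_n,y_n'\rangle-2^{-n-1}\langle x_{n+1},y_{n+1}'\rangle.
\]
Summing over $n$, and using the density of $V$, we obtain
\begin{equation}\label{eq:ghost}
x_0\,y_0'=\sum_{a\in A}\lambda_a\alpha_a(z)\beta_a(z')\qquad\text{for all }z,z'\in E.
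\end{equation}

\subsection{The Poisson bracket}
Each $\ell\in E^*$ can be written as
\[
\ell=\sum_a\ell_a'\alpha_a+\sum_a\ell_a''\beta_a+\sum_i\ell(e_i)s_i
\]
with coefficients in $\ell_q$. Since $\ell_q$ is uniformly convex, exactly one choice of coefficients has norm $\|\ell\|$, and it depends continuously on $\ell$. We call these the \emph{minimal coefficients}.

For $N\ge1$, let $P_N$ be the orthogonal projection of $H$ onto $H_0\oplus\cdots\oplus H_N$. With $e$ running over an orthonormal basis of this subspace, we set
\[
\xi_N(\ell,m)=\sum_e\ell(e,0,0)\,m(0,e,0)=\sum_{a,b}c^N_{ab}\,\ell_a'm_b'',
\]
where $c^N_{ab}=t_at_b\langle P_N(v_a+w_a),v_b-w_b\rangle$. Omitting the projection, we define
\[
\xi(\ell,m)=\sum_{a,b}c_{ab}\,\ell'_am''_b,\qquad c_{ab}=t_at_b\langle v_a+w_a,v_b-w_b\rangle,
\]
where the sum is taken over the blocks $A_n\times A_{n'}$ one at a time. Finally, using minimal coefficients, let
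\[
I_N(\ell,m)=\sum_{a\in A_N}\ell_a'm_a''.
\]

\begin{lemma}\label{lem:bracket}
The number $\xi(\ell,m)$ does not depend on the choice of coefficients, and $\xi$ is a bounded bilinear form on $E^*$. For $\|\ell\|,\|m\|\le1$,
\begin{equation}\label{eq:bracket}
\big|\xi(\ell,m)-\xi_N(\ell,m)+(N+1)^2I_N(\ell,m)\big|\le C(N+1)^2\rho^N.
\end{equation}
\end{lemma}

\begin{proof}
The only nonzero blocks of the matrix $c$ are given by
\[
\frac{c_{ab}}{t_at_b}=
\begin{cases}
(\langle v_a,v_b\rangle-\delta_{ab})-(\langle w_a,w_b\rangle-\delta_{ab}),&a,b\in A_n,\\
\langle w_a,v_b\rangle,&a\in A_n,\ b\in A_{n+1},\\
-\langle v_a,w_b\rangle,&a\in A_{n+1},\ b\in A_n.
\end{cases}
\]
By Lemma \ref{lem:frames}, these blocks of $c$ have norm at most $C(n+1)^2\rho^n$ on $\ell_q\times\ell_q$. Hence $c$ is bounded, and its restriction $c^{\ge N}$ to pairs $a,b\in\bigcup_{n\ge N}A_n$ has norm at most $C(N+1)^2\rho^N$. Independence of the coefficients, and hence bilinearity, follows from
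\[
\sum_ac_{ab}\ell'_a=t_b\,\ell(v_b-w_b,0,0),\qquad\sum_bc_{ab}m''_b=t_a\,m(0,v_a+w_a,0).
\]

If $a$ or $b$ belongs to some $A_n$ with $n<N$, then $c^N_{ab}=c_{ab}$. For the remaining pairs, $c^N_{ab}=(N+1)^2\langle v_a,v_b\rangle$ if $a,b\in A_N$, and $c_{ab}^N=0$ otherwise. So the expression inside the absolute value in \eqref{eq:bracket} equals
\[
\sum_{a,b}c_{ab}^{\ge N}\ell'_am''_b-(N+1)^2\sum_{a,b\in A_N}\big(\langle v_a,v_b\rangle-\delta_{ab}\big)\ell'_am''_b,
\]
and both terms satisfy the required bound.
\end{proof}

For a function $\zeta$ on $E^*\times E^*$, we write
\[
\Alt\zeta(\ell_1,\ldots,\ell_k)=\sum_{\sigma}\sign(\sigma)\,\zeta(\ell_{\sigma(1)},\ell_{\sigma(2)})\prod_{i=3}^k\ell_{\sigma(i)}(e_i),
\]
where $\sigma$ runs over the permutations of $\{1,\ldots,k\}$. Then $\Xi=\Alt\xi$ is a bounded alternating $k$-linear form on $E^*$.

We have $\xi(\alpha_a,\beta_a)=c_{aa}=0$. By \eqref{eq:components}, the functionals $x_0$ and $y_0$ are combinations of the $\alpha_a$ and of the $\beta_a$, respectively, with $a\in A_0$. Hence $\xi(x_0,y_0)=\xi_1(x_0,y_0)=1$. Also $\xi(\beta_a,\alpha_a)=\xi(y_0,x_0)=0$, since the first arguments have coefficients with $\ell'=0$. Therefore
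\begin{equation}\label{eq:values}
\Xi(x_0,y_0,s_3,\ldots,s_k)=1,\qquad\Xi(\alpha_a,\beta_a,s_3,\ldots,s_k)=0\quad\text{for }a\in A.
\end{equation}

\subsection{The current $T$}
Consider the subspaces $W_{-1}=\R^{k-2}$ and $W_n=H_n\times H_n$, $n\ge0$, of $E$, and let $V_N=W_{-1}\oplus\cdots\oplus W_N$. Let $K_n$ be the closed ball of radius $2^{-n}$ about the origin of $W_n$, in the norm of $E$. By \eqref{eq:components}, summation is a homeomorphism from $\prod_{n\ge-1}K_n$ onto a compact convex set $K\subset E$. We write $z=\sum_nz_n$ for $z\in K$, and let $\mu$ be the probability measure on $K$ given by the product of the normalized Lebesgue measures on the sets $K_n$.

Let $g\in\LIP_\infty(K)$. By the theorems of Rademacher and Fubini, for $\mu$-almost every $z$ the function $g$ is differentiable at $z$ along every $V_N$. Since $V$ is dense in $E$, these derivatives define $Dg(z)\in E^*$ with $\|Dg(z)\|\le\Lip(g)$. The map $Dg$ is weakly measurable, and hence measurable, because $E$ is separable and reflexive. As in finite dimensions, $D$ satisfies the product and chain rules, and $Dg=Dh$ almost everywhere on $\{g=h\}$. We define
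\[
T(f,g_1,\ldots,g_k)=\int_Kf\,\Xi(Dg_1,\ldots,Dg_k)\ud\mu.
\]
Then $T$ is multilinear, local, and alternating in $g_1,\ldots,g_k$, and it satisfies \eqref{eq:mass} with the measure $C\mu$. It remains to prove continuity.

For $N\ge1$, let $\tau_N\colon K\to[0,\infty)$ be a positive multiple of
\[
z\mapsto\min_{-1\le n\le N}\big(2^{-n}-\|z_n\|\big)
\]
which is $1$-Lipschitz. Note that $\mu(\{\tau_N=0\})=0$.

\begin{lemma}\label{lem:null}
If $g_1,\ldots,g_k$ are $1$-Lipschitz on $K$ and vanish on $\{\tau_N=0\}$, then
\[
|T(1,g_1,\ldots,g_k)|\le C(N+1)^2\rho^{(2-q)N}.
\]
\end{lemma}

\begin{proof}
Let $G=(g_1,\ldots,g_k)$. When the components $z_n$, $n>N$, are fixed, $G$ is a map on $K_{-1}\times\cdots\times K_N$ which vanishes on the boundary. We extend it by zero to a compactly supported Lipschitz map on $V_N$. The function $\Alt\xi_N(Dg_1,\ldots,Dg_k)$ is a finite sum of Jacobians of $G$ along $k$-dimensional subspaces of $V_N$. By Fubini's theorem its integral is zero. In view of \eqref{eq:bracket}, it suffices to show that
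\begin{equation}\label{eq:goal}
\Big|\int_K\Alt I_N(Dg_1,\ldots,Dg_k)\ud\mu\Big|\le C\rho^{(2-q)N}.
\end{equation}

For $a\in A$, let $u_a'(z),u''_a(z)\in\R^k$ be the vectors whose $j$th entries are the minimal coefficients of $\alpha_a$ and $\beta_a$ in $Dg_j(z)$. We extend them by zero together with $G$. Then
\begin{equation}\label{eq:sum}
\sum_{a\in A}\big(|u_a'|^q+|u_a''|^q\big)\le k
\end{equation}
and
\[
\Alt I_N(Dg_1,\ldots,Dg_k)=\sum_{a\in A_N}\det(u_a',u_a'',\partial_{e_3}G,\ldots,\partial_{e_k}G).
\]

Fix $a\in A_N$, and consider the vectors $e_1=(v_a,0,0)/(N+1)$ and $e_2=(0,v_a,0)/(N+1)$ in $W_N$. Almost everywhere,
\begin{align*}
\partial_{e_1}G&=\sum_{b\in A_N}\langle v_a,v_b\rangle u_b'+\frac N{N+1}\sum_{b\in A_{N-1}}\langle v_a,w_b\rangle u'_b,\\
\partial_{e_2}G&=\sum_{b\in A_N}\langle v_a,v_b\rangle u_b''-\frac N{N+1}\sum_{b\in A_{N-1}}\langle v_a,w_b\rangle u''_b.
\end{align*}
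By Lemma \ref{lem:frames}(2) and \eqref{eq:sum}, we have $|\partial_{e_1}G-u_a'|\le C\rho^N$ and $|\partial_{e_2}G-u_a''|\le C\rho^N$. Moreover $|\partial_{e_i}G|\le\|e_i\|=1$ for $i\ge3$. We apply Lemma \ref{lem:jacobian}, with $\eta=C\rho^N$, on almost every affine $k$-plane in $V_N$ parallel to $e_1,\ldots,e_k$, using these vectors as a basis. Integration over the remaining variables gives
\[
\Big|\int_K\det(u_a',u_a'',\partial_{e_3}G,\ldots,\partial_{e_k}G)\ud\mu\Big|\le C\rho^{(2-q)N}\int_K\big(|u'_a|^q+|u_a''|^q\big)\ud\mu.
\]
The normalization of the measure is the same on both sides, so $C$ does not depend on $N$. Summing over $a\in A_N$ and using \eqref{eq:sum}, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:current}
The functional $T$ is a metric $k$-current of finite mass on $K$.
\end{proposition}

\begin{proof}
Let $g_1^n,\ldots,g_k^n$ have uniformly bounded Lipschitz constants, and suppose that $\|g_1^n\|_\infty\le\varepsilon_n$, where $0<\varepsilon_n\to0$. We first show that
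\begin{equation}\label{eq:zero}
T(1,g_1^n,\ldots,g_k^n)\to0.
\end{equation}

Assume for the moment that $\|g_j^n\|_\infty\le\varepsilon_n$ for all $j$. By scaling, we may take the functions to be $1$-Lipschitz. For fixed $N$, the truncations $\max\{-\tau_N,\min\{g_j^n,\tau_N\}\}$ satisfy the assumptions of Lemma \ref{lem:null}. They agree with $g_j^n$ outside the set $\{\tau_N<\varepsilon_n\}$, whose measure tends to zero. Hence
\[
\limsup_{n\to\infty}|T(1,g_1^n,\ldots,g^n_k)|\le C(N+1)^2\rho^{(2-q)N},
\]
and \eqref{eq:zero} follows by letting $N\to\infty$.

For the general case we use an oscillation of the kind familiar from Nash's spirals. By the product and chain rules,
\[
Dg\wedge Dh=D\Big(g\cos\frac h\varepsilon\Big)\wedge D\Big(\varepsilon\sin\frac h\varepsilon\Big)-D\Big(g\sin\frac h\varepsilon\Big)\wedge D\Big(\varepsilon\cos\frac h\varepsilon\Big).
\]
If $\|g\|_\infty\le\varepsilon$, the four functions on the right are bounded by $\varepsilon$ and have Lipschitz constants at most $\Lip(g)+\Lip(h)$. We apply this with $\varepsilon=\varepsilon_n$, pairing the first function successively with $h=g_2^n,\ldots,g_k^n$. This writes $T(1,g_1^n,\ldots,g_k^n)$ as a signed sum of $2^{k-1}$ terms of the type already treated, and proves \eqref{eq:zero}.

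If also $\sup_nL(f^n)<\infty$, then \eqref{eq:zero} and the mass bound give
\[
T(f^n,g_1^n,\ldots,g^n_k)=T(1,f^ng_1^n,g_2^n,\ldots,g^n_k)-T(g_1^n,f^n,g_2^n,\ldots,g_k^n)\to0.
\]
Since $T$ is alternating, the same holds if any one of $g_1^n,\ldots,g_k^n$ tends to zero uniformly. If $f^n\to0$ uniformly, it holds by the mass bound. As $K$ is compact, convergence in $\sD^k(K)$ is uniform in each entry, and the continuity of $T$ follows by multilinearity.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:example} and Corollary \ref{cor:normal}}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $E$, $K$, and $T$ be as above. The functionals $\alpha_a$ and $\beta_a$ have norm at most one, so the series
\[
\pi=\Big(x_0\otimes y_0-\sum_{a\in A}\lambda_a\,\alpha_a\otimes\beta_a\Big)\otimes s_3\otimes\cdots\otimes s_k
\]
converges absolutely in $\Poly^{k-1}(K)$. By \eqref{eq:ghost}, all values of $\pi$ are zero. By \eqref{eq:action} and \eqref{eq:values},
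\[
\widehat{\partial T}([\pi])=\widehat T([1\otimes\pi])=\Xi(x_0,y_0,s_3,\ldots,s_k)-\sum_a\lambda_a\Xi(\alpha_a,\beta_a,s_3,\ldots,s_k)=1.
\]
The constant sequences $[\pi]$ and $[1\otimes\pi]$ converge to zero pointwise in $K$. Hence neither functional is $K$-continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
By restricting functions to $K$, we regard $T$ as an Ambrosio--Kirchheim current in $E$, and we work in setting (II) with $X=E$. Let $\psi$ be a cut-off for $K$. Multiplying every factor in the series for $1\otimes\pi$ by $\psi$, we obtain $\sigma\in\Poly^k(E)$. The form $[\sigma]$ has bounded support, $\widehat T([\sigma])=1$, and all values of $\sigma$ are zero by \eqref{eq:ghost}. By Theorem \ref{thm:intrinsic}(c), we have $\widehat S([\sigma])=0$ for every normal $k$-current $S$ in $E$. By the last assertion of Theorem \ref{thm:dual}, no sequence of such currents converges weakly to $T$.
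\end{proof}

\section{Final remarks}\label{sec:final}

We verify that pointwise convergence is strictly weaker than the convergence of \cite{PS} for $X=[0,1]$ and $k=1$. Let $r_i=2^{-i}$. For $\epsilon\in\{-1,1\}^{\Z/n\Z}$, define $f_\epsilon$ by $f_\epsilon(0)=0$ and $f_\epsilon(r_i)=\epsilon_{i\bmod n}\,r_i$ for $i\ge n$, affine between these points and constant on $[r_n,1]$. Then $\Lip(f_\epsilon)\le3$ and $\|f_\epsilon\|_\infty\le2^{-n}$. If $\pi^n$ is the average of $f_\epsilon\otimes f_\epsilon$ over all $\epsilon$, then $[\pi^n]\to0$ pointwise in every $Y\supset X$.

To a tensor $\sigma=\sum_j\sigma_0^j\otimes\sigma_1^j$ defined near $0$ we associate the matrix
\[
M(i,i')=\sum_j\frac{\sigma_0^j(r_i)-\sigma_0^j(0)}{r_i}\cdot\frac{\sigma_1^j(r_{i'})-\sigma_1^j(0)}{r_{i'}}.
\]
If $[\sigma]_0=[\pi^n]_0$, then $M$ is the identity matrix on any $n$ consecutive and sufficiently large indices. Suppose that such tensors had expansions satisfying the first condition in \eqref{eq:dominated}. Then there would be $R$ and $B$, independent of $n$, for which the $n\times n$ identity matrix differs in each entry by at most $\frac14$ from a matrix $\sum_{j=1}^Ra_j(i)b_j(i')$ with $|a_j|\le1$ and $|b_j|\le B$. The $n$ vectors $(a_j(i))_j\in[-1,1]^R$ would have mutual $\ell_1$-distances at least $1/(2B)$. This is impossible for large $n$.

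We also note that admissibility of $Y=X$ is only shown here to be a sufficient condition for the intrinsic duality. Theorem \ref{thm:intrinsic} characterizes the currents for which that duality holds, but we do not have a geometric description of the spaces in which it holds for all currents.

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{ABMT} G.~Alberti, M.~Bellettini, A.~Marchese, and J.~Tak\'a\v c, \emph{Non-flat metric currents in Euclidean spaces}, arXiv:2612.13549.

\bibitem{AP} R.~J. Aliaga and E.~Perneck\'a, \emph{Supports and extreme points in Lipschitz-free spaces}, Rev. Mat. Iberoam. \textbf{36} (2020), 2073--2089.

\bibitem{AK} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces}, Acta Math. \textbf{185} (2000), 1--80.

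\bibitem{AB} A.~Arroyo-Rabasa and G.~Bouchitt\'e, \emph{Structural properties of one-dimensional metric currents: SBV-representations, connectedness and the flat chain conjecture}, arXiv:2508.08212.

\bibitem{Ball} K.~Ball, \emph{An elementary introduction to modern convex geometry}, Flavors of geometry, Cambridge Univ. Press, 1997, pp.~1--58.

\bibitem{BCTVW} D.~Bate, E.~Caputo, J.~Tak\'a\v c, P.~Valentine, and P.~Wald, \emph{Structure of metric $1$-currents: approximation by normal currents and representation results}, arXiv:2508.08017.

\bibitem{BDP} P.~Bouafia and T.~De Pauw, \emph{Nuclear currents: a characterization of flat chains among metric currents via projective tensor products of Lipschitz-free spaces}, arXiv:2612.17258.

\bibitem{Dav} A.~M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. \textbf{5} (1973), 261--266.

\bibitem{Enf} P.~Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

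\bibitem{GK} G.~Godefroy and N.~J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{GO} G.~Godefroy and N.~Ozawa, \emph{Free Banach spaces and the approximation properties}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1681--1687.

\bibitem{Haj} P.~Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{IS} T.~Iwaniec and C.~Sbordone, \emph{On the integrability of the Jacobian under minimal hypotheses}, Arch. Rational Mech. Anal. \textbf{119} (1992), 129--143.

\bibitem{LP} G.~Lancien and E.~Perneck\'a, \emph{Approximation properties and Schauder decompositions in Lipschitz-free spaces}, J. Funct. Anal. \textbf{264} (2013), 2323--2334.

\bibitem{Lang} U.~Lang, \emph{Local currents in metric spaces}, J. Geom. Anal. \textbf{21} (2011), 683--742.

\bibitem{PS} P.~Pankka and E.~Soultanis, \emph{Metric currents and polylipschitz forms}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No.~76. References are to the preprint arXiv:1902.06106.

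\bibitem{Ryan} R.~A. Ryan, \emph{Introduction to tensor products of Banach spaces}, Springer, 2002.

\bibitem{Sch} A.~Schioppa, \emph{Metric currents and Alberti representations}, J. Funct. Anal. \textbf{271} (2016), 3007--3081.

\bibitem{Tak} J.~Tak\'a\v c, \emph{Failure of Lang's flat chain conjecture and non-regularity of the prescribed Jacobian equation}, arXiv:2506.13718.

\bibitem{Wil} M.~Williams, \emph{Metric currents, differentiable structures, and Carnot groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 259--302.

\end{thebibliography}

\end{document}
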